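\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{microtype}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\brax}[1]{\left( #1 \right)}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\ex}{\mathrm{ex}}

\newtheorem{theorem}{Theorem}[section]

\begin{document}

\title{Many triangles in $K_{1,2,t}$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{05C35}
\keywords{Generalized Tur\'an problems, Cayley graphs, linear codes.}

\begin{abstract}
Calbet and Goenka proved that a $K_{1,s,t}$-free graph on $n$ vertices has $O\brax{n^{3-1/s}(\log n)^{-1+1/s}}$ triangles when $2\le s\le t$. For $s=2$, the best lower bound we know of in the literature is $\Omega(n^{2.0002})$. We raise this exponent for every $t\ge 3$, and reach $2.046-O(1/t)$ using Cayley graphs of binary codes. For Cayley graphs of vector spaces over a fixed prime field, we also improve the upper bound by a power of $n$ for all $2\le s\le t$.
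\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Following Alon and Shikhelman~\cite{AS}, we write $\ex(n,K_3,H)$ for the largest number of triangles that an $n$-vertex graph can have without containing $H$. When $H$ is $3$-chromatic, even the power of $n$ is often unknown. A basic example is $H=K_{1,s,t}$, for which the condition says that every neighborhood is $K_{s,t}$-free.

Mubayi and Mukherjee~\cite{MM} used the triangle removal lemma to bound $\ex(n,K_3,K_{1,s,t})$ by $o(n^{3-1/s})$. For $2\le s\le t$, Calbet and Goenka~\cite{CG} sharpened this to
\begin{equation}
\label{eqn:CG}
    \ex(n,K_3,K_{1,s,t})=O\brax{n^{3-1/s}(\log n)^{-1+1/s}}.
\end{equation}
In the other direction, $K_{1,s,t}$ contains $K_{s+1,t}$, so norm graphs give a lower bound of order $n^{3-3/(s+1)}$ for large $t$ (see~\cite{AS}). For $s=2$ this is only quadratic. The problem of closing the gap for $K_{1,2,2}$ appears in \cite{BJL,MM,MV}. Recently, Goenka~\cite{Goe} showed that $\ex(n,K_3,K_{1,2,2})=\Omega(n^{2.0002})$, by a lattice construction which he credits to an AI model. We know of no better published bound for $K_{1,2,t}$ with any fixed $t$. Our main result is the following.

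\begin{theorem}
\label{thm:main}
    \leavevmode
    \begin{enumerate}
        \item[(a)] For every $t\ge 5$, we have $\ex(n,K_3,K_{1,2,t})=\Omega\brax{n^{2.046-0.702/(3t+1)}}$. The bound is achieved by a Cayley graph of a vector space over $\F_2$, together with isolated vertices.
        \item[(b)] For every $t\ge 3$, we have $\ex(n,K_3,K_{1,2,t})=\Omega\brax{n^{2.004}}$.
    \end{enumerate}
\end{theorem}

The exponent in (a) exceeds $2.01$ for $t\ge 7$, $2.02$ for $t\ge 9$, and $2.04$ for $t\ge 39$. The vertices of the graph are the words of a binary linear code of length $3m$, and all edges join words at distance $2m$. Each neighborhood is then a subgraph of the Kneser graph on the $m$-subsets of $[3m]$. The code is used twice. It forces any two sets with a common neighbor to have a large union, and it allows only a few sets to avoid any large union.

The ingredients have earlier sources. Forcing an exact equation by prescribing distances goes back to Behrend~\cite{Beh}. Partitions into three equal parts are used in this way by Coppersmith and Winograd~\cite{CW} and by Fu and Kleinberg~\cite{FK}. Our two uses of the code are versions of Varshamov's argument~\cite{Var} and of the rank argument for list decoding from erasures (see~\cite{Gur}). The idea of excluding wheels by means of a random linear code comes from~\cite{Goe}. Part (b) follows the construction of~\cite{Goe} closely, with a different code and a different count.

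Our second result replaces the logarithmic saving in \eqref{eqn:CG} by a power of $n$, for a class of graphs that includes those in (a). For a prime $p$, define $c_p\in(0,1)$ by
\begin{equation*}
    p^{1-c_p}=\inf_{0<x<1}\frac{1+x+\dots+x^{p-1}}{x^{(p-1)/3}},
\end{equation*}
so that $c_2=5/3-\log_2 3=0.0817\ldots$.

\begin{theorem}
\label{thm:cayley}
    Let $p$ be a prime and let $2\le s\le t$. Every $K_{1,s,t}$-free Cayley graph of $\F_p^k$ has $O\brax{n^{3-(1+c_p)/s}}$ triangles, where $n=p^k$ and the implicit constant depends on $p$, $s$ and $t$.
\end{theorem}

This is a short deduction from the arithmetic removal lemma of Fox and Lov\'asz~\cite{FL}, along the lines of the removal arguments in~\cite{MM}. Together, the two theorems show that for $t\ge 39$ the optimal exponent for $K_{1,2,t}$-free Cayley graphs over $\F_2$ lies between $2.04$ and $2.46$, so it is neither $2$ nor $5/2$. For arbitrary graphs we do not improve \eqref{eqn:CG}, and we have not been able to decide whether it can be lowered by a power of $n$. Theorem~\ref{thm:main} does not cover $t=2$.

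\section{Proofs}
\label{sec:proof}

From now on $\log$ is to base $2$, and $h(x)=-x\log x-(1-x)\log(1-x)$. We use the standard estimates $\binom{a}{b}\le 2^{ah(b/a)}$ and $\sum_{b\le \delta a}\binom{a}{b}\le 2^{ah(\delta)}$ for $\delta\le 1/2$. If $\C$ is a uniformly random subspace of $\F_2^k$ of codimension $r$, then any $j\le k-r$ given linearly independent vectors all lie in $\C$ with probability
\begin{equation}
\label{eqn:prob}
    \prod_{i=0}^{j-1}\frac{2^{k-r}-2^i}{2^k-2^i}\le 2^{-rj}.
\end{equation}
This probability is $(1-o(1))2^{-rj}$ when $j$ is fixed and $k-r\to\infty$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
    Fix $t\ge 5$ and let $m\to\infty$. Set
    \begin{equation*}
        \delta=0.274,\qquad \gamma=1.6946,\qquad r=\lceil\gamma m\rceil,\qquad q=2^{-(2-\gamma)m/(3t+1)}.
    \end{equation*}
    Let $g(x)=(2-x)\log(2-x)-(1-x)\log(1-x)$, so that $\binom{2m-i}{m}\le 2^{mg(i/m)}$ for $0\le i\le m$. The constants are chosen so that
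    \begin{equation}
    \label{eqn:constants}
        2h(\delta)=1.6942\ldots<\gamma\qquad\text{and}\qquad g(\delta)=1.6944\ldots<\gamma.
    \end{equation}
    Since $g'(x)=\log\frac{1-x}{2-x}$, the function $g$ is decreasing and concave. The concave function $2h+3g$ has derivative $\log\frac{(1-x)^5}{x^2(2-x)^3}$, which is negative at $\delta$. Hence $2h+3g$ is decreasing on $[\delta,1]$.

    \emph{The random family.} For an $m$-set $A\subseteq[3m]$, let $v_A\in\F_2^{3m}$ be the indicator vector of the complement of $A$. The sum $v_A+v_B$ has support $A\mathbin{\triangle}B$. It follows that $v_A+v_B=v_C$ if and only if $(A,B,C)$ is a partition of $[3m]$. Below, a \emph{partition} always means an ordered partition of $[3m]$ into three $m$-sets.

    Let $\C$ be a uniformly random subspace of $\F_2^{3m}$ of codimension $r$. Mark each $m$-set with probability $q$, independently of the others and of $\C$. Call $A$ \emph{selected} if it is marked and $v_A\in\C$, and call a partition selected if its three parts are. The three vectors of a partition span a space of dimension $2$. So the expected number of selected partitions is $(1-o(1))\mu$, where
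    \begin{equation*}
        \mu=\nu D,\qquad \nu=\binom{3m}{m}2^{-r}q,\qquad D=\binom{2m}{m}2^{-r}q^2.
    \end{equation*}
    Note that $D\to\infty$. We shall discard two kinds of sets, and show that this costs only $o(\mu)$ selected partitions in expectation.

    \emph{Short codewords.} Call an $m$-set $A$ \emph{weak} if some nonzero $u\in\C$ of weight at most $2\delta m$ has support disjoint from $A$. For a fixed partition $(A,B,C)$, there are at most $2^{2mh(\delta)}$ candidates for $u$. None lies in the span of $v_A$ and $v_B$, whose nonzero elements have weight $2m$. By \eqref{eqn:prob} and \eqref{eqn:constants}, the expected number of selected partitions with a weak first part is at most $\mu\, 2^{2mh(\delta)-r}=o(\mu)$.

    \emph{Configurations.} A \emph{configuration} is a tuple $(A,A',B_1,\dots,B_t)$ of $m$-sets such that $\delta m<|A'\setminus A|<m$ and the sets $B_j$ are distinct and disjoint from $A\cup A'$. Its \emph{members} are the sets
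    \begin{equation*}
        A,\qquad A',\qquad B_j,\qquad [3m]\setminus(A\cup B_j),\qquad [3m]\setminus(A'\cup B_j)\qquad (1\le j\le t).
    \end{equation*}
    These five types meet $A\cup A'$ in $A$, $A'$, $\emptyset$, $A'\setminus A$ and $A\setminus A'$, respectively. As $A\ne A'$ and $A\cap A'\neq\emptyset$, the five intersections are distinct, so there are exactly $3t+2$ members. A configuration is selected if all its members are. Call $A$ \emph{crowded} if it is the first entry of a selected configuration.

    Given a configuration, let $d$ be the dimension of the span of the vectors $v_{B_j}+v_{B_1}$. Since $t\ge5$, we have $3\le d\le t-1$. These vectors vanish on $A\cup A'$. The restrictions of $v_A$, $v_{A'}$ and $v_{B_1}$ to $A\cup A'$ have supports $A'\setminus A$, $A\setminus A'$ and $A\cup A'$, so they are linearly independent. Hence the vectors of the members span a space $U$ of dimension $d+3$, and the configuration is selected with probability at most $w=2^{-r(d+3)}q^{3t+2}$.

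    Let $W$ be the sum of $w$ over all configurations. Given $A$ and $i=|A'\setminus A|$, there are $\binom{m}{i}\binom{2m}{i}$ choices for $A'$. Given also $A'$ and $d$, there are $O\big(\binom{2m-i}{m}^{d+1}\big)$ choices for $B_1,\dots,B_t$, because some $d+1$ of their vectors affinely span the rest. Using $\binom{2m}{i}\binom{2m-i}{m}=\binom{2m}{m}\binom{m}{i}$, we obtain
    \begin{equation*}
        W=O\brax{\nu\cdot\binom{2m}{m}2^{-r}q^{3t+1}\sum_{\delta m<i<m}\ \sum_{d=3}^{t-1}\binom{m}{i}^2 2^{-r}\brax{\binom{2m-i}{m}2^{-r}}^{d}}.
    \end{equation*}
    We have $\binom{2m}{m}2^{-r}q^{3t+1}\le1$ by the choice of $q$, and $\binom{2m-i}{m}2^{-r}\le 1$ by \eqref{eqn:constants}. So we may replace $d$ by $3$ in every summand. The monotonicity of $2h+3g$ then gives
    \begin{equation*}
        W=O\brax{\nu m\,2^{(2h(\delta)+3g(\delta)-4\gamma)m}}=o(\nu).
    \end{equation*}

    Now fix a configuration with first entry $A$, and consider the $\binom{2m}{m}$ partitions $(A,B,C)$. At most $2^{t+2}$ of them have $v_B\in U$. For each of the others, $v_C=v_A+v_B$ also lies outside $U$, so neither $B$ nor $C$ is a member. In that case the configuration and the partition are both selected with probability at most $w\,2^{-r}q^2$. Therefore the expected number of selected partitions with a crowded first part is at most $W(2^{t+2}+D)=o(\mu)$.

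    \emph{The graph.} Let $\mathcal{F}$ consist of the selected sets that are neither weak nor crowded. By symmetry, the two estimates above also hold for second and third parts. So for large $m$ we can fix an outcome in which at least $\mu/2$ partitions have all their parts in $\mathcal F$. Let $G$ be the Cayley graph of $\C$ in which $x$ and $y$ are adjacent when $x+y\in\{v_A: A\in\mathcal F\}$.

    Suppose that $G$ contains $K_{1,2,t}$. After a translation, its parts are $\{0\}$, $\{v_A,v_{A'}\}$ and $\{v_{B_1},\dots,v_{B_t}\}$, where all these sets belong to $\mathcal F$. Each $B_j$ is disjoint from $A\cup A'$, and the complements of $A\cup B_j$ and $A'\cup B_j$ belong to $\mathcal F$. The nonzero codeword $v_A+v_{A'}$ has weight $2|A'\setminus A|$, and its support avoids $B_1$. As $B_1$ is not weak, $|A'\setminus A|>\delta m$. Also $|A'\setminus A|<m$, since otherwise only one $m$-set would avoid $A\cup A'$. Thus $(A,A',B_1,\dots,B_t)$ is a selected configuration and $A$ is crowded, a contradiction.

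    Finally, $G$ has $N=2^{3m-r}=\Theta(2^{(3-\gamma)m})$ vertices and at least $N\mu/12$ triangles. By Stirling's formula, $\mu=\Theta\brax{m^{-1}3^{3m}2^{-2\gamma m}q^3}$. So $G$ has $\Omega(N^{\alpha}/\log N)$ triangles, where
    \begin{equation*}
        \alpha=\frac{3\log 6-3\gamma}{3-\gamma}-\frac{3(2-\gamma)}{(3-\gamma)(3t+1)}>2.0461-\frac{0.702}{3t+1}.
    \end{equation*}
    Given a large $n$, take the largest $m$ with $N\le n$, so that $N=\Theta(n)$, and add isolated vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
    It suffices to treat $t=3$. Let $k\to\infty$ and $r=\lceil (k\log 5)/3\rceil+1$. There are $5^k$ triples $(u,v,v')$ in $\F_2^k$ in which the support of $u$ avoids those of $v$ and $v'$. By \eqref{eqn:prob}, some subspace $\C$ of codimension $r$ contains no linearly independent triple of this kind. Let $\Lambda\subseteq\Z^k$ be the lattice of vectors whose reduction modulo $2$ lies in $\C$.

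    Write $\approx$ for equality up to a factor in $[1-10^{-10},1+10^{-10}]$. By Poisson summation,
    \begin{equation}
    \label{eqn:poisson}
        \Big|\sqrt{a/\pi}\,\sum_{j\in\Z}e^{-a(j+\xi)^2}-1\Big|\le 2\sum_{l\ge1}e^{-\pi^2l^2/a}<10^{-20}
    \end{equation}
    for all real $\xi$ and $0<a\le 1/5$. Let $L=\Z-1/6$, and let $\Sigma$ be the set of $(x,y,z)\in L^3$ whose sum $w=x+y+z$ is $\pm1/2$. We have
    \begin{equation*}
        x^2+y^2+z^2=\frac{w^2}{3}+\frac32\Big(x-\frac w3\Big)^2+2\Big(y-\frac{w-x}{2}\Big)^2.
    \end{equation*}
    Summing first over $y$ and then over $x$ shows that, for $0<\lambda\le1/10$,
    \begin{equation*}
        Z(\lambda):=\sum_{(x,y,z)\in\Sigma}e^{-\lambda(x^2+y^2+z^2)}\approx\frac{2\pi e^{-\lambda/12}}{\sqrt3\,\lambda}.
    \end{equation*}
    Take $\lambda=1/30$, and give each point of $\Sigma$ probability $e^{-\lambda(x^2+y^2+z^2)}/Z(\lambda)$. Let $\sigma^2$ be the common mean of $x^2$, $y^2$ and $z^2$, and put $E=e^{3\lambda\sigma^2/2}$. Jensen's inequality gives $1\le E\le Z(\lambda/2)/Z(\lambda)<2.01$.

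    Let $V$ be the set of $x\in L^k$ with $\big|\|x\|^2-\sigma^2k\big|\le k^{2/3}$. Form three vectors $x,y,z\in L^k$ from $k$ independent random points of $\Sigma$. By Chebyshev's inequality they all lie in $V$ with probability $1-o(1)$, and each such outcome has probability $(Z(\lambda)E^2)^{-k}e^{o(k)}$. So at least $(Z(\lambda)E^2)^ke^{-o(k)}$ triples in $V^3$ have their sum in $\{\pm1/2\}^k$. Call such triples \emph{good}.

    The set $L^k$ splits into $2^r$ translates of $\Lambda$, each consisting of $2^{k-r}$ translates of $2\Z^k$. By \eqref{eqn:poisson} with $a=6\lambda$, the sum of $e^{-3\lambda\|x\|^2/2}$ over any one of these translates of $\Lambda$ is at most $2^{k-r}\big((1+10^{-20})\sqrt{5\pi}\big)^k$. Each of them therefore contains at most $M^ke^{o(k)}$ points of $V$, where
    \begin{equation*}
        M=(1+10^{-20})\,2E\sqrt{5\pi}\cdot5^{-1/3},\qquad 1<M<9.4.
    \end{equation*}

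    Put $\ell(x,y)=\|x\|^2+2\langle x,y\rangle$. This function takes $O(k)$ values on $V^2$, and
    \begin{equation*}
        \ell(x,y)+\ell(y,z)+\ell(z,x)=\|x+y+z\|^2.
    \end{equation*}
    Classify the good triples by the three translates of $\Lambda$ containing $x,y,z$ and by the three values on the left, and take the largest class. Let $G$ be the tripartite graph whose parts are disjoint copies of the intersections of $V$ with these three translates. Join a pair of vertices when it has the value of $\ell$ prescribed for its pair of parts. Then $G$ has at most $M^ke^{o(k)}$ vertices. As $2^{3r}=O(5^k)$, it has at least $T^ke^{-o(k)}$ triangles, where $T=Z(\lambda)E^2/5$. We have
    \begin{equation*}
        T/M^2\approx\sqrt3\cdot5^{-1/3}e^{-1/360}=e^{0.01004\ldots},
    \end{equation*}
    so $T>M^{2.0044}$. Choosing $k=(1-o(1))\log n/\log M$ suitably and adding isolated vertices, we get $\Omega(n^{2.004})$ triangles on $n$ vertices.

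    It remains to check that $G$ is $K_{1,2,3}$-free. The sum of any triangle lies in $(\Z+1/2)^k$ and has squared norm $k/4$, so it lies in $\{\pm1/2\}^k$. A copy of $K_{1,2,3}$ would consist of a vertex $x$ from one part, vertices $y,y'$ from another, and vertices $z_1,z_2,z_3$ from the third. Then $y-y'$ and all $z_i-z_j$ with $i\ne j$ are nonzero vectors in $\Lambda\cap\{0,\pm1\}^k$. In any coordinate where $y$ and $y'$ differ, the requirement that both $x+y+z_j$ and $x+y'+z_j$ have entry $\pm1/2$ determines the entry of $z_j$. So $z_1,z_2,z_3$ agree in that coordinate. The reductions of $y-y'$, $z_2-z_1$ and $z_3-z_1$ modulo $2$ are therefore linearly independent words of $\C$, and the support of the first avoids those of the other two. This contradicts the choice of $\C$.
\end{proof}

For the upper bound we need two known results.

\begin{theorem}[K\H{o}v\'ari--S\'os--Tur\'an~\cite{KST}]
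\label{thm:KST}
    For fixed $s\le t$, a $K_{s,t}$-free bipartite graph whose parts have sizes at most $m$ and $n$ has $O(mn^{1-1/s}+n)$ edges.
\end{theorem}

\begin{theorem}[Fox--Lov\'asz~\cite{FL}]
\label{thm:FL}
    Let $n=p^k$, $0<\varepsilon<1$ and $S\subseteq\F_p^k$. If $a+b+c=0$ has fewer than $(\varepsilon/3)^{1+1/c_p}n^2$ solutions in $S^3$, then some set $R\subseteq S$ with $|R|\le\varepsilon n$ contains an entry of every solution.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:cayley}]
    Let $S$ be the neighborhood of $0$, so that $S=-S$ and $0\notin S$. Let $\rho n^2$ be the number of solutions of $a+b+c=0$ in $S^3$. The graph has $\rho n^3/6$ triangles, and we may assume that $\rho>0$ and that $n$ is large.

    For $R\subseteq S$, form a bipartite graph on disjoint copies of $R$ and $S$ by joining $a$ to $b$ when $a+b\in S$. This condition says that $a$ and $-b$ are adjacent neighbors of $0$, so the bipartite graph is $K_{s,t}$-free. By Theorem~\ref{thm:KST} and symmetry, only $O(|R|n^{1-1/s}+n)$ solutions have an entry in $R$.

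    Taking $R=S$ gives $\rho=O(n^{-1/s})$. We can therefore apply Theorem~\ref{thm:FL} with $\varepsilon=3(2\rho)^{c_p/(1+c_p)}<1$. The resulting set $R$ meets every solution, so
    \begin{equation*}
        \rho n^2=O\brax{\rho^{c_p/(1+c_p)}n^{2-1/s}+n}.
    \end{equation*}
    Hence $\rho=O\brax{n^{-(1+c_p)/s}+n^{-1}}$. The first term dominates because $c_p<1$ and $s\ge2$, and the theorem follows.
\end{proof}

\end{document}
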